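\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M_1}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\step}[1]{\textbf{Step #1:} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cournot master equation with absorption]{The Cournot Master Equation with Absorption for Small Discount Rates or Strong Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the master equation of the Cournot mean field game of exhaustible resources. Graber and Sircar solved it when the discount rate is large and, in addition, either the interaction parameter $\epsilon$ is small or demand is linear and $\epsilon<2$. For linear demand we prove that there is a unique classical solution for all values of the parameters. For nonlinear demand with relative prudence less than $2$, we show that one of the two restrictions is enough. An explicit lower bound on the discount rate suffices for every $\epsilon$. If demand is $C^2$ up to the origin, a small $\epsilon$ suffices for every discount rate and every noise level. The solution is defined on all sub-probability measures, and the constraint that production be nonnegative is allowed to bind.
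\end{abstract}

\keywords{mean field games of controls, master equation, exhaustible resources}
\maketitle
\tableofcontents

\section{Introduction}

Harris, Howison and Sircar \cite{HHS} modeled Cournot competition between producers of an exhaustible resource as a differential game, and Chan and Sircar \cite{CS15,CS17} passed to a continuum of producers. In the resulting mean field game the players interact through their controls, and they leave when their reserves reach zero. The data are a price function $P$, a discount rate $r$, a noise level $\sigma$, and a parameter $\epsilon$ measuring the strength of the interaction.

The forward-backward system of this game was studied in \cite{GB,GMo,GIN}. For linear $P$, uniqueness follows from the monotonicity argument of Lasry and Lions \cite{LL}, see \cite{GMo}. For nonlinear $P$ that argument fails, and \cite{GIN} assumes that $\epsilon$ is small. Related models with boundary conditions are treated in \cite{CLT,GR}.

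The basic reference on master equations is \cite{CDLL}. Absorbing boundaries with interaction through the states are considered in \cite{DGR}. For games of controls, \cite{JM,LLMS} give classical solutions on the whole space and a finite horizon, for smooth and monotone data. These results do not cover the Cournot game, whose Hamiltonian is only $C^{1,1}$ and in general not monotone. To our knowledge the only result on its master equation is that of Graber and Sircar \cite{GS}. They obtain a classical solution if $r$ is large \emph{and} $\epsilon$ is small, or if $P$ is linear, $r$ is large and $\epsilon<2$. Graber and Matter \cite{GMa} later suggested, on the evidence of first-order models without boundary, that the smallness of $\epsilon$ could be dispensed with.

We confirm this for large $r$, we remove the restriction on $r$ when $\epsilon$ is small and $P$ is $C^2$ up to the origin, and we remove both restrictions when $P$ is linear. We describe the model in Section \ref{sec:model}, define classical solutions in Section \ref{sec:def}, state the result in Section \ref{sec:main}, and outline its proof in Section \ref{sec:structure}.

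\subsection{Description of the model}\label{sec:model}
Fix $r,\sigma,\epsilon>0$ and put $\nu=\sigma^2/2$ and $\D=(0,\infty)$. The following two assumptions are in force throughout.

\begin{assumption}\label{as:P}
For some $\eta>0$ we have $P\in C([0,\eta])\cap C^2((0,\eta])$, $P(\eta)=0$, and $P<0$ on $(\eta,\infty)$. The function $b:=-P'$ satisfies $b_0:=\inf_{(0,\eta]}b>0$.
\end{assumption}

\begin{assumption}[Relative prudence]\label{as:rho}
With $\rho(y):=-yP''(y)/P'(y)$, we have $\bar\rho:=\max\{0,\sup_{(0,\eta]}\rho\}<2$.
\end{assumption}

These are weaker than the hypotheses of \cite{GS}, where $P$ has four derivatives and $\bar\rho<(2+\epsilon)/(1+\epsilon)$.

A producer who extracts at rate $q\ge0$ has reserves $dX=-q\,dt+\sigma\,dB$ until $X$ reaches $0$. If aggregate production is $Q$, the producer earns $qP(\epsilon Q+q)$ per unit time, discounted at rate $r$. We use $z=\epsilon Q$ as the unknown and set
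\[
H(z,a):=\max_{0\le q\le\eta-z}q\,(P(z+q)-a),\qquad z\in[0,\eta].
\]
For $a\geq0$ the maximizer is denoted by $q^*(z,a)$. An \emph{equilibrium} is a solution of
\begin{equation}\label{eq:mfg}
\begin{cases}
(i)& u_t+\nu u_{xx}+H(z(t),u_x)-ru=0,\\
(ii)& m_t-\nu m_{xx}-\big(q^*(z(t),u_x)\,m\big)_x=0,\\
(iii)& z(t)=\epsilon\int_\D q^*(z(t),u_x(t,\cdot))\,dm(t),\\
(iv)& u|_{x=0}=m|_{x=0}=0,\quad m(0)=m_0,
\end{cases}
\end{equation}
on $[0,\infty)\times\D$, with $u$ and $u_x$ bounded and $u_x\ge0$. Equation (ii) is understood as in Section \ref{sec:fp}.

\subsection{The master equation and derivatives with respect to the measure}\label{sec:def}
Let $\M$ be the set of positive measures on $\D$ of mass at most $1$, with the (metrizable) topology of narrow convergence. Given $U=U(x,m)$, we write $K=\frac{\delta U}{\delta m}$ if
\[
\lim_{\lambda\to0+}\frac{U(x,m+\lambda(\hat m-m))-U(x,m)}{\lambda}=\int_\D K(x,m,y)\,d(\hat m-m)(y)\qquad\forall m,\hat m\in\M .
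\]
The master equation is
\begin{equation}\label{eq:master}
\begin{gathered}
\nu U_{xx}+H(z,U_x)-rU+\int_\D\Big(\nu K_{yy}(x,m,y)-q^*(z,U_x(y,m))K_y(x,m,y)\Big)\,dm(y)=0,\\
z=\epsilon\int_\D q^*(z,U_x(y,m))\,dm(y).
\end{gathered}
\end{equation}
The second line determines $z$ uniquely (Lemma \ref{lem:clear}).

\begin{definition}\label{def:sol}
A function $U:[0,\infty)\times\M\to\mathbb R$ is a classical solution if:
\begin{enumerate}
\item $U$ and $U_x$ are bounded and continuous, $U_x\ge0$, $U(0,m)=0$, and $U_{xx}$ is continuous on $\D\times\M$;
\item $K=\frac{\delta U}{\delta m}$ exists, $K(x,m,0+)=0$, and $K,K_y,K_{yy}$ are continuous on $\D\times\M\times\D$ and bounded when $m$ ranges over a compact set;
\item \eqref{eq:master} holds for all $(x,m)\in\D\times\M$.
\end{enumerate}
\end{definition}
The condition $K(x,m,0+)=0$ says that a competitor with no reserves has no influence; cf.~\cite{DGR}.

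\subsection{Statement of the main result}\label{sec:main}
Define
\[
\bar h:=\frac1{(2-\bar\rho)\,b_0},\qquad L:=\bar h\,P(0),\qquad\text{and, if }P\in C^2([0,\eta]),\quad \kappa:=\frac{\eta\,\max_{[0,\eta]}|P''|}{b_0}.
\]

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:P} and \ref{as:rho}, suppose that one of the following holds.
\begin{enumerate}
\item $P$ is linear on $[0,\eta]$, and $r,\sigma,\epsilon>0$ are arbitrary.
\item $r\sigma^2\ge49L^2\,\dfrac{\epsilon}{1+\epsilon}$. In particular, every $\epsilon>0$ is allowed if $r\sigma^2\ge49L^2$.
\item $P\in C^2([0,\eta])$ and $\epsilon\le\epsilon^*$, where $\epsilon^*>0$ depends only on $P$. Here $r,\sigma>0$ are arbitrary.
\item $P\in C^2([0,\eta])$, $\kappa\le1$ and $r\sigma^2\ge\kappa^2\eta^2$. Here $\epsilon>0$ is arbitrary.
\end{enumerate}
Then \eqref{eq:mfg} has exactly one equilibrium for every $m_0\in\M$, and $U(x,m_0):=u(0,x)$ is the unique classical solution of \eqref{eq:master}. Moreover $K_x$ and $K_{xx}$ exist, are continuous, and are bounded when $m$ ranges over a compact set.
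\end{theorem}

\begin{remark}
Case (1) is case (4) with $\kappa=0$. In that case uniqueness of the equilibrium is known \cite{GMo,GS}, and the new assertion concerns the master equation. Since $\epsilon$ and $m$ enter \eqref{eq:mfg} only through $\epsilon m$, the solution extends to all finite measures whenever every $\epsilon$ is allowed.

The formula for $U$ is the one used in \cite{GS}. There the equation is solved for measures with $\int y^{-2-\alpha}dm<\infty$, because the bound on $K_{yy}$ is singular at $y=0$. We show that $K_{yy}$ is bounded, so no such condition is needed. The uniqueness classes are different. We impose the boundary condition at $y=0$, and we neither assume nor prove the weighted $C^{3+\alpha}$ estimate in $x$ used in \cite{GS}.
\end{remark}

\begin{remark}[What remains open]
One would like the conclusion for all $P$, $r$, $\sigma$ and $\epsilon$. For nonlinear $P$ outside cases (2)--(4) we have neither a proof nor a counterexample. Theorem \ref{thm:reduce} holds for all parameters, and shows that it would suffice to prove the injectivity of one linear operator.
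\end{remark}

\subsection{Structure of the proof}\label{sec:structure}
As in \cite{CDLL,GS}, we build $U$ from the characteristics \eqref{eq:mfg}. In \cite{GS} a large $r$ is used both to make $H$ smooth along solutions and to close the estimates on the linearized system. We proceed differently.
\begin{enumerate}
\item As in \cite{GMa}, we view \eqref{eq:mfg} as an equation for the aggregate $z(\cdot)$ alone. We prove that $u$ is strictly concave, so that $u_x$ meets the kink of $q^*$ in at most one point at each time. The equation for $z$ can then be linearized for all parameters. Absorption makes the linearized operator compact, although the horizon is infinite.
\item Following Briani and Cardaliaguet \cite{BC}, we call an equilibrium stable if the linearized equation has only the zero solution; see also \cite{BLS}. If all equilibria are stable, continuation from $m_0=0$ gives existence, uniqueness and differentiability. (For the continuation method in mean field games see, e.g., \cite{GPV}.)
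\item We prove stability by energy estimates. Case (3) also needs bounds on the boundary layer at $x=0$ that are uniform as $r\sigma^2\to0$.
\end{enumerate}
Sections \ref{sec:prelim} and \ref{sec:fp} contain the linear theory. Section \ref{sec:fb} treats \eqref{eq:mfg}, Section \ref{sec:lin} its linearization, and Section \ref{sec:master} the master equation. Routine proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

Let $E=L^2((0,\infty),e^{-rt}dt)$, with inner product $(\cdot,\cdot)_E$. Let $\mathcal Z\subset E$ be the set of functions with values in $[0,\eta]$. We write $[f]_\alpha$ for the H\"older seminorm in $x$. Constants $C$ may depend on $P,r,\sigma,\epsilon$, except where we say otherwise.

A solution of a parabolic equation with bounded measurable coefficients is a continuous function, locally in $W^{1,2}_k$ for every $k<\infty$, that satisfies the equation a.e. It\^o's formula holds for such functions \cite[Section 2.10]{Kr}. We use the interior $W^{1,2}_k$ estimates of \cite[Chapter IV]{LSU} without comment.

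Let $S_t$ be the semigroup of $\nu\partial_{xx}$ on $\D$ with the Dirichlet condition. Since $S_tf$ is the convolution of a Gaussian with the odd extension of $f$,
\begin{equation}\label{eq:heat}
\begin{gathered}
\|\partial_xS_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty,\qquad[\partial_xS_tf]_{1/2}\le Ct^{-3/4}\|f\|_\infty,\\
\|\partial_{xx}S_tf\|_\infty\le Ct^{-3/4}[f]_{1/2},\qquad[\partial_{xx}S_tf]_{1/4}\le Ct^{-7/8}[f]_{1/2}\qquad\text{if }f(0)=0 .
\end{gathered}
\end{equation}

\section{Fokker-Planck equation with absorbing boundary conditions}\label{sec:fp}

A \emph{drift} is a measurable function $V:[0,\infty)\times\D\to[0,\eta]$. Let $X$ solve $dX=-V\,dt+\sigma\,dB$ up to the time $\tau$ when it reaches $0$, and set
\[
T^V_{t,s}f(x):=\E[f(X_s);\,\tau>s\mid X_t=x],\qquad t\le s .
\]
The \emph{flow} with drift $V$ starting at $m_0\in\M$ is defined by $\int f\,dm(t)=\int T^V_{0,t}f\,dm_0$. This is the solution of $m_t-\nu m_{xx}-(Vm)_x=0$ with absorption at $0$. It is narrowly continuous on $[0,\infty)$. Comparison with $V=0$ gives
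\begin{equation}\label{eq:mass}
m(t)(\D)\le\int_\D\min\{1,y/\sqrt{\pi\nu t}\}\,dm_0(y),
\end{equation}
so the mass tends to $0$ as $t\to\infty$, uniformly in $V$ and in $m_0$ in a compact set.

The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:T}
Let $f$ be bounded and measurable, and let $t<s$.
\begin{enumerate}
\item $\|\partial_xT^V_{t,s}f\|_\infty\le C(1+(s-t)^{-1/2})\|f\|_\infty$, with $C$ independent of $V$.
\item $T^{V_1}_{t,s}f-T^{V_2}_{t,s}f=-\int_t^sT^{V_2}_{t,t'}\big[(V_1-V_2)(t')\,\partial_xT^{V_1}_{t',s}f\big]\,dt'$.
\item Suppose $V_n\to V$ a.e.\ and $f_n\to f$ boundedly a.e. Then $T^{V_n}_{t,s}f_n\to T^V_{t,s}f$ in $C^1_{loc}([0,\infty))$. If also $m_{0,n}\to m_0$, the corresponding flows satisfy $\int f_n\,dm_n(s)\to\int f\,dm(s)$.
\item Any sequence of flows with convergent initial data has a subsequence such that, for some $m(\cdot)$, $m_n(t_n)\to m(t)$ narrowly whenever $t_n\to t>0$.
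\end{enumerate}
\end{lemma}

For $F=F(t,x)$ define
\[
\W^VF(t,x):=\int_t^\infty e^{-r(s-t)}\,T^V_{t,s}F(s)(x)\,ds,\qquad\V^VF:=\partial_x\W^VF .
\]

\begin{lemma}\label{lem:W}
Suppose $|F(t,x)|\le Me^{rt/2}$. Then $w=\W^VF$ satisfies $|w|+|w_x|\le CMe^{rt/2}$, and it is the only solution with this growth of
\[
w_t+\nu w_{xx}-Vw_x-rw=-F,\qquad w|_{x=0}=0 .
\]
Suppose also that $|V_x|\le\Lambda$ and $|F_x|\le Me^{rt/2}$. Then $w(t,\cdot)\in C^2(\D)$ and $|w_{xx}|\le C_\Lambda Me^{rt/2}$. For each $x_0>0$, the $1/4$-H\"older seminorm of $w_{xx}(t,\cdot)$ on $[x_0,\infty)$ is at most $C_{\Lambda,x_0}Me^{rt/2}$.
\end{lemma}

\section{Forward-backward system}\label{sec:fb}

\subsection{The Hamiltonian}
Let $z\in[0,\eta]$ and $a\ge0$. Write $y=z+q$ and $\varrho=q\rho(y)/y\le\bar\rho$. The second derivative of $q\mapsto qP(z+q)$ is $-b(y)(2-\varrho)<0$. Hence $q^*=0$ if $a\ge P(z)$. On the \emph{active set} $\{a<P(z)\}$, $q^*$ is the unique root in $(0,\eta-z)$ of $P(y)-qb(y)=a$. On this set define, with $q=q^*$,
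\[
\mu:=qb(y)=P(y)-a,\qquad h:=\frac1{b(y)(2-\varrho)},\qquad\theta:=1-\frac1{2-\varrho}=h\,\big(b(y)+qb'(y)\big).
\]
Off the active set put $\mu=h=\theta=0$. The functions $H,q^*,\mu$ are continuous, and $h,\theta$ are continuous off the curve $a=P(z)$. Implicit differentiation gives, off this curve,
\[
H_z=-\mu,\qquad H_a=-q^*,\qquad q^*_z=\mu_a=-\theta,\qquad q^*_a=-h .
\]
Since $|\theta|\le2/(2-\bar\rho)$ and $b_0\eta\le P(0)$, we have
\begin{equation}\label{eq:bounds}
0\le h\le\bar h,\qquad0\le\mu\le P(0),\qquad\eta|\theta|\le2L,\qquad\eta\le2L .
\end{equation}
In particular $H$ and $q^*$ are Lipschitz. Finally, $\rho\le2$ gives $2-\varrho\ge2z/y$, so that
\begin{equation}\label{eq:theta}
\theta\ge\frac12-\frac{q^*}{2z}\qquad\text{on the active set, if }z>0 .
\end{equation}

\begin{lemma}[Market clearing]\label{lem:clear}
Let $m\in\M$, let $p\ge0$ be measurable, and set $G(\zeta)=\zeta-\epsilon\int q^*(\zeta,p)\,dm$. Then $G$ has exactly one zero $Z(p,m)$ in $[0,\eta]$, and $Z(p,m)<\eta$. Moreover $1+\epsilon\int\theta(\zeta,p)\,dm\ge\frac12$ for $\zeta\ge Z(p,m)$. If $m_n\to m$ narrowly and $p_n\to p$ locally uniformly, with $p$ continuous, then $Z(p_n,m_n)\to Z(p,m)$.
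\end{lemma}

\begin{proof}
$G$ is Lipschitz and $G(0)\le0<G(\eta)$. By \eqref{eq:theta}, for $\zeta>0$,
\[
1+\epsilon\int\theta(\zeta,p)\,dm\ge\frac12+\frac{G(\zeta)}{2\zeta}.
\]
The left side equals $G'(\zeta)$ a.e., so $G(\zeta)/\sqrt\zeta$ is strictly increasing. If $G(0)=0$, this quotient tends to $0$ at $0$, and $\theta(0,p)=0$ $m$-a.e. This proves the first assertions. For the last one, $G_n\to G$ uniformly, so every limit point of $Z(p_n,m_n)$ is a zero of $G$.
\end{proof}

\subsection{Estimates on the Hamilton-Jacobi equation}

\begin{lemma}\label{lem:HJ}
For each $z\in\mathcal Z$, equation \eqref{eq:mfg}(i) has a unique solution with $u|_{x=0}=0$, $u$ and $u_x$ bounded, and $u_x\ge0$. Put $p=u_x$, $c=-u_{xx}$ and $q=q^*(z,p)$.
\begin{enumerate}
\item We have $0\le u\le\eta P(0)/r$, $0\le p\le P(0)$ and $0\le c\le\eta P(0)/\nu$. The function $p$ is $1/2$-H\"older in $t$, uniformly in $z$.
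\item With $\mathcal L:=\partial_t+\nu\partial_{xx}-q\partial_x$, we have $\mathcal Lp=rp$ and $\mathcal Lc=h(z,p)c^2+rc$.
\item If $z$ is continuous, then $u\in C^{1,2}([0,\infty)\times\D)$ and $\nu c\le\sup_tH(z(t),p(t,0))$.
\item If $z<\eta$ a.e., then $p(t,\cdot)$ is strictly decreasing for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Existence, (1) and the bound in (3) are proved by approximation in the appendix. Uniqueness follows from \eqref{eq:du} below. Differentiating the equation twice and using $q_x=hc$ gives (2).

We have $u=\W^0(H(z,p))$, and $H(z,p)$ is Lipschitz in $x$. By Lemma \ref{lem:W}, $u(t,\cdot)$ is bounded in $C^{2+1/4}_{loc}(\D)$, so $u_{xx}$ is jointly continuous by interpolation. If $z$ is continuous, the equation shows that $u_t$ is continuous too.

For (4), suppose that $p(t_0,x_0)=p(t_0,x_0+k)$ with $x_0,k>0$. The function $d(t,x)=p(t,x)-p(t,x+k)$ is nonnegative and solves $d_t+\nu d_{xx}-(Vd)_x-rd=0$ for a bounded $V$. By the strong maximum principle \cite{AS}, $d=0$ for $t\ge t_0$. For such $t$, $p(t,\cdot)$ is monotone and periodic, hence constant, and so $u(t,\cdot)=0$ because $u$ is bounded. The equation then gives $H(z(t),0)=0$, that is, $z(t)=\eta$ for a.e.\ $t\ge t_0$.
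\end{proof}

Let $z^1,z^2\in\mathcal Z$ have solutions $u^1,u^2$. Write $H(z^1,p^1)-H(z^2,p^2)=-\tilde\mu\,(z^1-z^2)-\tilde q\,(p^1-p^2)$, where $\tilde\mu$ is the mean of $\mu(\cdot,p^1)$ between $z^2$ and $z^1$, and $\tilde q$ is the mean of $q^*(z^2,\cdot)$ between $p^2$ and $p^1$. By Lemma \ref{lem:W},
\begin{equation}\label{eq:du}
u^1-u^2=-\W^{\tilde q}\big(\tilde\mu\,(z^1-z^2)\big).
\end{equation}
Together with Lemma \ref{lem:T}(1), this shows that if $z_n\to z$ in $\mathcal Z$, then $u_n\to u$ and $p_n\to p$ uniformly on $[0,T]\times[0,\infty)$ for every $T$.

\subsection{The fixed point map}
Given $z\in\mathcal Z$ and $m_0\in\M$, let $p,q$ be as in Lemma \ref{lem:HJ}, and let $m$ be the flow with drift $q$. Define
\[
\Phi(z,m_0)(t):=Z(p(t,\cdot),m(t)).
\]
For general $z\in E$ put $\Phi(z,m_0):=\Phi(\Pi z,m_0)$, where $\Pi$ is truncation to $[0,\eta]$. Equilibria correspond to fixed points $z=\Phi(z,m_0)$, and we refer to them as pairs $(z,m_0)$.

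At an equilibrium, $z$ is continuous and $z<\eta$, by Lemma \ref{lem:clear}. By Lemma \ref{lem:HJ}(4) we then have $p<P(0)$ for $x>0$. Hence $z(t)>0$ for all $t$, unless $m_0=0$.

\begin{lemma}\label{lem:compact}
The map $\Phi:E\times\M\to E$ is continuous. If $\mathcal K\subset\M$ is compact, then $\Phi(E\times\mathcal K)$ is relatively compact.
\end{lemma}

\begin{proof}
Let $z_n\in\mathcal Z$ and $m_{0,n}\to m_0$. By Lemmas \ref{lem:HJ}(1) and \ref{lem:T}(4), along a subsequence $p_n$ converges locally uniformly and $m_n(t)$ converges narrowly for every $t>0$. By Lemma \ref{lem:clear}, $\Phi(z_n,m_{0,n})$ converges pointwise and boundedly, hence in $E$. If $z_n\to z$, we may assume that the convergence holds a.e. Then \eqref{eq:du} and Lemma \ref{lem:T}(3) identify the limit as $\Phi(z,m_0)$.
\end{proof}

\subsection{Estimates that are uniform in the discount rate}
This subsection is needed only for case (3). Replacing $u(t,x)$ by $ru(t/r,x/r)$, and rescaling $m$ and $z$ accordingly, changes $(r,\nu)$ into $(1,r\nu)$. We may therefore take $r=1$.

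\begin{proposition}\label{pr:layer}
Let $P\in C^2([0,\eta])$ and $r=1$. There are $\epsilon_0,C>0$, depending only on $P$, such that for all $\nu>0$ and $\epsilon\le\epsilon_0$ every equilibrium satisfies
\[
q(t,0)\le C\nu^{1/3},\qquad q\,c\le C .
\]
\end{proposition}

\begin{proof}
In this proof constants depend only on $P$. On the active set $h\ge h_0$ for some $h_0>0$. Thus
\[
h_0(P(z)-a)_+\le q^*\le\bar h(P(z)-a)_+,\qquad\tfrac{h_0}2(P(z)-a)_+^2\le H\le C(q^*)^2 .
\]
Let $\ell:=\max\{\nu^{1/3},\sup_tq(t,0)\}$ and $\Delta:=\nu/\ell^2\le\ell$. By Lemma \ref{lem:HJ}(3), $c\le C\ell^2/\nu$.

\step{1} We show that the price cannot fall quickly. Let $X$ have drift $q$ and initial (sub-probability) law $m_0$, and put $p_t=p(t\wedge\tau,X_{t\wedge\tau})$. Before $\tau$ we have $dp_t=p_t\,dt-\sigma c\,dB$. So for $t\le s\le t+\Delta$,
\[
\E[|p_s-p_t|;\tau>t]\le P(0)\Delta+\sigma\|c\|_\infty\sqrt\Delta\le C\ell .
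\]
Since $q^*$ is nonnegative and Lipschitz,
\[
z(s)\le\epsilon\,\E[q^*(z(s),p_s);\tau>t]\le z(t)+C\epsilon\big(|z(s)-z(t)|+\ell\big).
\]
For small $\epsilon$ this gives $z(s)-z(t)\le C\epsilon\ell$. Fix $t_0\ge0$ and iterate. We obtain
\[
P(z(t))\ge A(t):=P(z(t_0))-C_1\epsilon\ell-C_1\epsilon\frac{\ell^3}{\nu}(t-t_0),\qquad t\ge t_0 .
\]

\step{2} We bound $\ell$. Set $k=C_1\epsilon\ell^3/\nu+P(0)$ and $x_0=(\nu^2/(2h_0k))^{1/3}$, and define
\[
\psi(x)=\sqrt{2k(x+x_0)/h_0},\qquad\underline u(t,x)=A(t)x-\int_0^x\psi .
\]
Then $\nu\psi'\le\nu\psi'(0)=kx_0$ and $\psi(0)=C(\nu k)^{1/3}$. Using $\underline u\le P(0)x$, we get
\[
\underline u_t+\nu\underline u_{xx}+\tfrac{h_0}2(A-\underline u_x)_+^2-\underline u\ge-kx-\nu\psi'+k(x+x_0)\ge0 .
\]
By Step 1, $u$ satisfies the opposite inequality for $t\geq t_0$. The function $e=\underline u-u$ vanishes at $x=0$, is bounded above, and tends to $-\infty$ as $x\to\infty$, uniformly in $t$. If $e$ were positive somewhere, then $\exp(-t/2)\,e$ would attain a positive maximum over $t\ge t_0$. At that point $e_x=0$, so $0\le e_t+\nu e_{xx}-e\le-e/2$, which is impossible.

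Hence $\underline u\le u$, and so $p(t_0,0)\ge A(t_0)-\psi(0)$. It follows that
\[
q(t_0,0)\le\bar h\big(C_1\epsilon\ell+\psi(0)\big)\le C(\epsilon^{1/3}\ell+\nu^{1/3}).
\]
Since $t_0$ is arbitrary, $\ell\le C\nu^{1/3}$ for small $\epsilon$. Consequently $\ell c\le C$ and $|A'|\le C$.

\step{3} We bound $qc$. For $t\ge t_0$ let $d=A(t)-p$ and $J=cd$. Then $d_x=c$ and $\mathcal Ld\ge-C$. Let $\Omega=\{d>N\ell\}$, where $N>1/h_0$ is so large that $2\nu c/(N\ell)^2\le h_0/2$. Since $d(t,0)\le\ell/h_0$, the closure of $\Omega$ does not meet $\{x=0\}$.

In $\Omega$ we have $p<P(z)$, so $h\ge h_0$. Using Lemma \ref{lem:HJ}(2) and $c_x=(J_x-c^2)/d$, we find in $\Omega$
\[
\mathcal LJ-\frac{2\nu c}{d}J_x-J=c\Big(hJ+\mathcal Ld-\frac{2\nu c}{d^2}J\Big)\ge c\Big(\frac{h_0}2J-C\Big).
\]
Outside $\Omega$ we have $J\le N\ell c\le C$. So for a large constant $C_2$, the set $\{J>C_2\}$ lies in $\Omega$, and there $J$ is a bounded function with $\mathcal LJ-(2\nu c/d)J_x\ge J$. Apply It\^o's formula to $e^{-t}J$ along the diffusion generated by this operator, up to its exit from the set. This gives $J\le C_2$ everywhere.

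At $t=t_0$ we have $q\le\bar h(d_++C_1\epsilon\ell)$. Therefore $qc\le C$.
\end{proof}

\section{A priori estimates on the linearized system}\label{sec:lin}

\subsection{The linearized operator}
Fix an equilibrium $(z,m_0)$. From now on $q,\mu,h,\theta$ are evaluated at $(z(t),p(t,x))$, and $T,\W,\V$ have drift $q$. By Lemma \ref{lem:clear},
\[
D(t):=1+\epsilon\int\theta\,dm(t)\ge\tfrac12 .
\]
Formally, a perturbation $\zeta$ of $z$ changes $p$ by $-\V(\mu\zeta)$ and changes $q$ by $-\xi_\zeta$, where
\[
\xi_\zeta:=\theta\zeta-h\,\V(\mu\zeta).
\]
We define
\begin{equation}\label{eq:A}
\begin{aligned}
\A\zeta(t)&:=\frac\epsilon{D(t)}\Big(\int h\,\V(\mu\zeta)\,dm(t)+\int_0^t\!\!\int\xi_\zeta(s)\,\partial_xT_{s,t}q(t)\,dm(s)\,ds\Big),\\
g(t,y)&:=\frac\epsilon{D(t)}\,T_{0,t}q(t)(y).
\end{aligned}
\end{equation}

\begin{definition}
The equilibrium is stable if $\zeta=0$ is the only solution in $E$ of $\zeta=\A\zeta$.
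\end{definition}

\begin{lemma}\label{lem:secant}
For any two points $(z^1,m^1_0),(z^2,m^2_0)\in E\times\M$ there are a bounded operator $\tilde\A$ on $E$ and a function $\tilde g$, with $|\tilde g|\le2\epsilon\eta$, such that
\begin{equation}\label{eq:secant}
\Phi(z^1,m^1_0)-\Phi(z^2,m^2_0)=\tilde\A(z^1-z^2)+\int\tilde g(\cdot,y)\,d(m^1_0-m^2_0)(y).
\end{equation}
They have the following properties.
\begin{enumerate}
\item If both points equal an equilibrium, then $\tilde\A=\A$ and $\tilde g=g$.
\item If both points tend to an equilibrium, then $\tilde\A\to\A$ in operator norm, and $\tilde g(\cdot,y)\to g(\cdot,y)$ in $E$, locally uniformly in $y$.
\item $\A$ is compact. If $\zeta\in E$ and $\zeta-\A\zeta$ or $\zeta-\A^*\zeta$ is bounded by $M$, then $|\zeta(t)|\le C(M+\|\zeta\|_E)e^{rt/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1} We derive \eqref{eq:secant}, first for $z^i\in\mathcal Z$. Superscripts refer to the two points. Let $\zeta^i=\Phi(z^i,m^i_0)$, $\bar\zeta=\max\{\zeta^1,\zeta^2\}$ and $f^i(t,\cdot)=q^*(\bar\zeta(t),p^i(t,\cdot))$. Fix $t$, and let $G^i$ be the function of Lemma \ref{lem:clear} for $(p^i(t,\cdot),m^i(t))$. Let $j$ be an index for which $\zeta^j(t)$ is the smaller value. Then
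\[
\tilde D(t)\,(\zeta^1-\zeta^2)(t)=G^2(\bar\zeta)-G^1(\bar\zeta)=\epsilon\Big(\int f^1dm^1(t)-\int f^2dm^2(t)\Big),
\]
where $\tilde D(t)$ is the mean of $1+\epsilon\int\theta(\cdot,p^j)\,dm^j(t)$ over $[\zeta^j,\bar\zeta]$. By Lemma \ref{lem:clear}, $\tilde D\ge\frac12$. By Lemma \ref{lem:T}(2), the last bracket equals
\[
\int T^1_{0,t}f^1(t)\,d(m^1_0-m^2_0)+\int(f^1-f^2)\,dm^2(t)-\int_0^t\!\!\int(q^1-q^2)(s)\,\partial_xT^1_{s,t}f^1(t)\,dm^2(s)\,ds .
\]
Put $\zeta=z^1-z^2$. By \eqref{eq:du}, $p^1-p^2=-\V^{\tilde q}(\tilde\mu\zeta)$. Hence
\[
f^1-f^2=\hat h\,\V^{\tilde q}(\tilde\mu\zeta),\qquad q^2-q^1=\tilde\theta\zeta-\tilde h\,\V^{\tilde q}(\tilde\mu\zeta).
\]
Here $\hat h$ and $\tilde h$ are the means of $h(\bar\zeta,\cdot)$ and $h(z^2,\cdot)$ between $p^2$ and $p^1$, and $\tilde\theta$ is the mean of $\theta(\cdot,p^1)$ between $z^2$ and $z^1$. This gives \eqref{eq:secant} with $\tilde g=\epsilon T^1_{0,t}f^1(t)/\tilde D$, and with $\tilde\A$ of the form \eqref{eq:A}.

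For general $z^i\in E$, write $\Pi z^1-\Pi z^2=\varpi\,(z^1-z^2)$, with $0\le\varpi\le1$ and $\varpi=1$ where both $z^i$ lie in $[0,\eta]$. We then compose $\tilde\A$ with multiplication by $\varpi$. Property (1) is clear.

\step{2} We bound the kernel. Put
\[
\alpha(t,s)=e^{-r(s-t)}\partial_xT^{\tilde q}_{t,s}\tilde\mu(s),\qquad\alpha'(s,t)=\partial_xT^1_{s,t}f^1(t).
\]
The kernel $k(t,s)$ of $\tilde\A$ with respect to $ds$ is $\epsilon\varpi(s)/\tilde D(t)$ times
\[
\mathbf 1_{s>t}\int\hat h\,\alpha(t,s)\,dm^2(t)+\mathbf 1_{s<t}\int\tilde\theta\,\alpha'(s,t)\,dm^2(s)-\int_0^{s\wedge t}\!\!\int\tilde h\,\alpha(t',s)\,\alpha'(t',t)\,dm^2(t')\,dt' .
\]
The isometry $\zeta\mapsto e^{-rt/2}\zeta$ from $E$ to $L^2(dt)$ turns $k$ into $\hat k(t,s)=e^{-r(t-s)/2}k(t,s)$. For the last term, note that $e^{-r(t-s)/2}e^{-r(s-t')}=e^{-r(t-t')/2}e^{-r(s-t')/2}$. Lemma \ref{lem:T}(1) therefore gives
\begin{equation}\label{eq:kernel}
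|\hat k(t,s)|\le C\omega(t)\,\Gamma(t-s),
\end{equation}
where
\[
\Gamma(t)=(1+|t|^{-1/2})e^{-r|t|/4},\qquad\omega(t)=\sup_{t'\le t}e^{-r(t-t')/8}\,m^2(t')(\D)\le1 .
\]
By \eqref{eq:mass}, $\omega(t)\to0$ as $t\to\infty$, uniformly for $m^2_0$ in a compact set.

Let $\Sigma_R=\{t\le R,\ 1/R\le|t-s|\le R\}$. By Young's inequality, the part of $\hat k$ outside $\Sigma_R$ has an operator norm that tends to $0$ as $R\to\infty$, with the same uniformity. On the bounded set $\Sigma_R$ the kernel is uniformly bounded, hence Hilbert-Schmidt. So $\A$ is compact. Since $\Gamma\in L^{4/3}$, convolution with $\Gamma$ maps $L^2$ to $L^4$ and $L^4$ to $L^\infty$. Two applications of this give the rest of (3).

\step{3} We prove (2). It suffices to treat sequences with $z^i\to z$ a.e. Then $p^i\to p$ locally uniformly, and $\zeta^i(t)\to z(t)$ for $t>0$. By Lemma \ref{lem:HJ}(4), for each $t$ there is at most one $x$ with $p(t,x)=P(z(t))$. Hence, for a.e.\ $t$, the coefficients $\hat h,\tilde h,\tilde\theta,\tilde\mu,\tilde q,f^1$ converge boundedly a.e.\ in $x$ to $h,h,\theta,\mu,q,q$. The integrand in $\tilde D$ converges in the same way.

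If $m_0\ne0$, then $0<z<\eta$, so $\varpi\to1$ a.e. If $m_0=0$, the kernels tend to $0$ whatever $\varpi$ is. By Lemma \ref{lem:T}(3) and dominated convergence, $\tilde D\to D$ a.e., $\tilde g$ converges as stated, and $\hat k$ converges a.e. So $\hat k$ converges in $L^2(\Sigma_R)$ for every $R$, and Step 2 gives convergence in norm.
\end{proof}

\subsection{Energy estimates}
Set
\[
\langle F_1,F_2\rangle:=\int_0^\infty e^{-rt}\int F_1F_2\,dm(t)\,dt,\qquad\|F\|:=\langle F,F\rangle^{1/2},\qquad\beta:=\frac1{\sigma\sqrt r}.
\]
Note that $\|\zeta\|\le\|\zeta\|_E$ for $\zeta\in E$. The next lemma is the usual a priori estimate for linear backward stochastic equations \cite{EPQ}. Its constant does not depend on the drift or on $m_0$.

\begin{lemma}\label{lem:energy}
Suppose $|F(t,x)|\le|\zeta(t)|\le Ce^{rt/2}$ with $\zeta\in E$. Then $\|\V F\|\le\beta\|F\|$.
\end{lemma}

\begin{proof}
For $w=\W F$ we have
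\[
\mathcal L(e^{-rt}w^2)=e^{-rt}(rw^2-2wF+\sigma^2w_x^2)\ge e^{-rt}(\sigma^2w_x^2-F^2/r).
\]
Also $w|_{x=0}=0$, and $e^{-rt}\|w(t)\|_\infty^2\le r^{-1}\int_t^\infty e^{-rs}\zeta^2ds\to0$ as $t\to\infty$. Apply It\^o's formula up to $\tau$, starting from $m_0$.
\end{proof}

\begin{proposition}\label{pr:stable}
In each of the four cases of Theorem \ref{thm:main}, every equilibrium is stable.
\end{proposition}

\begin{proof}
If $m_0=0$ then $\A=0$, so assume $m_0\neq0$. Let $\zeta=\A\zeta$. By Lemma \ref{lem:secant}(3), $|\zeta|\le Ce^{rt/2}$, so Lemma \ref{lem:energy} applies to $\zeta$ times any bounded function. The equation $\zeta=\A\zeta$ reads
\[
\frac{\zeta(t)}\epsilon+\int\xi_\zeta\,dm(t)=\int_0^t\!\!\int\xi_\zeta(s)\,\partial_xT_{s,t}q(t)\,dm(s)\,ds .
\]
Multiply by $e^{-rt}\phi(t)$ with $\phi\in E$ and integrate. Fubini's theorem applies by the bounds leading to \eqref{eq:kernel}, and gives
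\begin{equation}\label{eq:identity}
\frac1\epsilon(\zeta,\phi)_E+\big\langle\theta\zeta-h\V(\mu\zeta),\ \phi-\V(q\phi)\big\rangle=0 .
\end{equation}

\step{1} \emph{Case (2).} Take $\phi=\zeta$ and put $N=\|\zeta\mathbf 1_{q>0}\|$. By \eqref{eq:theta} and \eqref{eq:mfg}(iii),
\[
\int\theta\,dm(t)\ge\tfrac12m(t)(\{q>0\})-\tfrac1{2\epsilon}.
\]
The functions $q,\mu,h,\theta$ vanish where $q=0$. So Lemma \ref{lem:energy} gives $\|\V(q\zeta)\|\le\beta\eta N$ and $\|\V(\mu\zeta)\|\le\beta P(0)N$. From \eqref{eq:identity} and \eqref{eq:bounds} we obtain
\[
\frac12\Big(\frac{\|\zeta\|_E^2}\epsilon+N^2\Big)\le\langle\theta\zeta,\V(q\zeta)\rangle+\langle h\V(\mu\zeta),\zeta-\V(q\zeta)\rangle\le(3\beta L+2\beta^2L^2)N^2 .
\]
The hypothesis says that $49\beta^2L^2\le1+1/\epsilon$. Hence the right side is at most
\[
\frac{23}{49}\Big(1+\frac1\epsilon\Big)N^2\le\frac{23}{49}\Big(\frac{\|\zeta\|_E^2}\epsilon+N^2\Big),
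\]
and $\zeta=0$.

\step{2} \emph{Cases (1) and (4).} Suppose $P\in C^2([0,\eta])$ and let $\delta=\max|P''|$. We separate the part of \eqref{eq:identity} that has the Lasry-Lions sign. Put
\[
\gamma(t)=b(z(t)),\qquad F=q\,(b(z+q)-\gamma),\qquad f=b(z+q)+qb'(z+q)-\gamma .
\]
Then $\mu=\gamma q+F$ and $\theta=h(\gamma+f)$, with $|F|\le\delta q^2$ and $|f|\le2\delta q$. Take $\phi=\gamma\zeta$, and set
\[
Y=\phi-\V(q\phi),\qquad R=f\zeta-\V(F\zeta).
\]
Then $\xi_\zeta=h(Y+R)$. Since $(Y+R)Y\ge-R^2/4$, \eqref{eq:identity} yields
\begin{equation}\label{eq:R}
\frac{b_0}\epsilon\|\zeta\|_E^2\le\frac{\bar h}4\|R\|^2 .
\end{equation}
By Lemma \ref{lem:energy}, $\|R\|\le\delta(2+\beta\eta)\|q\zeta\|$. Because $q\le\eta-z$, market clearing gives
\[
\int q^2dm(t)\le\frac{(\eta-z)z}{\epsilon}\le\frac{\eta^2}{4\epsilon},
\]
so $\epsilon$ cancels from \eqref{eq:R}. In case (4) we have $\bar\rho\le\kappa\le1$, so $\bar h\le1/b_0$. We also have $\delta\eta(2+\beta\eta)=b_0\kappa(2+\beta\eta)\le3b_0$. Thus \eqref{eq:R} becomes $\|\zeta\|_E^2\le\frac9{16}\|\zeta\|_E^2$, and $\zeta=0$.

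\step{3} \emph{Case (3).} Stability is unaffected by the rescaling to $r=1$. Let $\epsilon\le\epsilon_0$, and let constants depend only on $P$. By \eqref{eq:R} it suffices to prove $\|R\|\le C\|\zeta\|_E$. Clearly $\|f\zeta\|\le C\|\zeta\|_E$. Write $F=F_0+F_1$ with $F_0(t)=F(t,0)$. By Proposition \ref{pr:layer} and $q\le\eta$,
\[
|F_0|\le\delta q(t,0)^2\le C\sqrt\nu,\qquad|\partial_xF_1|=|fhc|\le Cqc\le C .
\]
Since $\beta=(2\nu)^{-1/2}$, Lemma \ref{lem:energy} gives $\|\V(F_0\zeta)\|\le C\|\zeta\|_E$.

For $F_1$, let $X,X'$ start at time $t$ from $x<x'$, with drift $q$ and the same Brownian motion, each stopped at $0$. The drift is Lipschitz in $x$, so $X\le X'$. It is also nonnegative and nondecreasing in $x$, so $\E(X'_s-X_s)\le x'-x$. Since $F_1(s,0)=0$, we have $T_{t,s}F_1(s)(x)=\E F_1(s,X_s)$. Therefore $|\partial_xT_{t,s}F_1(s)|\le C$, and
\[
|\V(F_1\zeta)(t,x)|\le C\int_t^\infty e^{-(s-t)}|\zeta(s)|\,ds .
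\]
By Young's inequality the right side has norm at most $2C\|\zeta\|_E$ in $E$. Hence $\|R\|\le C\|\zeta\|_E$, and \eqref{eq:R} forces $\zeta=0$ once $\epsilon$ is below a constant depending only on $P$.
\end{proof}

\section{The solution to the Master Equation}\label{sec:master}

Theorem \ref{thm:main} follows from Proposition \ref{pr:stable} and the next result, in which $r,\sigma,\epsilon>0$ are arbitrary.

\begin{theorem}\label{thm:reduce}
If every equilibrium with $m_0\in\M$ is stable, then the conclusions of Theorem \ref{thm:main} hold.
\end{theorem}

We prove this in the three subsections below, assuming its hypothesis throughout. By the Fredholm alternative, $I-\A$ is invertible at every equilibrium.

\subsection{Existence and uniqueness of equilibria}

\begin{lemma}\label{lem:unique}
For every $m_0\in\M$ there is exactly one equilibrium $z\in E$, and it depends continuously on $m_0$.
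\end{lemma}

\begin{proof}
Let $(z,m_0)$ be an equilibrium and define $\Psi(z',m')=z'-(I-\A)^{-1}(z'-\Phi(z',m'))$. By \eqref{eq:secant},
\[
\Psi(z^1,m')-\Psi(z^2,m')=(I-\A)^{-1}(\tilde\A-\A)(z^1-z^2).
\]
By Lemma \ref{lem:secant}(2), on any sufficiently small closed ball around $z$ the map $\Psi(\cdot,m')$ has Lipschitz constant at most $\frac12$, provided $m'$ is near $m_0$. Since $\Psi(z,m')\to z$ as $m'\to m_0$, it also maps the ball into itself. So the ball contains exactly one equilibrium for $m'$, and this equilibrium tends to $z$.

The equilibria for $m_0$ are thus isolated. By Lemma \ref{lem:compact} there are finitely many, and for $m'$ near $m_0$ all equilibria lie in the corresponding balls, which we take disjoint. Hence the number of equilibria is locally constant on the connected set $\M$. It equals $1$ at $m_0=0$, because $\Phi(\cdot,0)=0$.
\end{proof}

\subsection{Continuity and differentiability of the master field}

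\begin{lemma}\label{lem:reg}
The function $U(x,m_0)=u(0,x)$ satisfies (1) and (2) of Definition \ref{def:sol}. The derivatives $K_x$ and $K_{xx}$ are continuous, and bounded when $m_0$ ranges over a compact set.
\end{lemma}

\begin{proof}
Property (1) follows from Lemmas \ref{lem:HJ} and \ref{lem:unique} and from \eqref{eq:du}. For the continuity of $U_{xx}$ we interpolate with the uniform $C^{2+1/4}_{loc}$ bound.

Let $z^\lambda$ be the equilibrium for $m_0+\lambda(\hat m-m_0)$. By Lemma \ref{lem:secant}, as $\lambda\to0+$,
\[
\frac{z^\lambda-z}\lambda=(I-\tilde\A)^{-1}\int\tilde g(\cdot,y)\,d(\hat m-m_0)(y)\longrightarrow\int\zeta_y\,d(\hat m-m_0)(y)\quad\text{in }E,
\]
where $\zeta_y:=(I-\A)^{-1}g(\cdot,y)$. Put $e_x(t):=T_{0,t}\mu(t)(x)$ and $\phi_x:=(I-\A^*)^{-1}e_x$. By \eqref{eq:du} and Lemma \ref{lem:T}(3), $K$ exists and equals $-(e_x,\zeta_y)_E=-(\phi_x,g(\cdot,y))_E$. In other words,
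\begin{equation}\label{eq:K}
K(x,m_0,y)=-\W(\mu\zeta_y)(0,x)=-\epsilon\,\W(q\phi_x/D)(0,y).
\end{equation}
By Lemmas \ref{lem:T}(3) and \ref{lem:secant}, the objects $e_x$, $g(\cdot,y)$ and $\A$ depend continuously on $(x,m_0,y)$. So $K$ is continuous, and $\|(I-\A)^{-1}\|$ is bounded for $m_0$ in a compact set. On such a set, Lemma \ref{lem:secant}(3) gives
\[
|\zeta_y(t)|+|\phi_x(t)|\le Ce^{rt/2}\qquad\text{uniformly in }x,y .
\]
Since $c$ is bounded, $q$ and $\mu$ are uniformly Lipschitz in the space variable. We may therefore apply Lemma \ref{lem:W} to both formulas in \eqref{eq:K}. It shows that $K$ vanishes at $y=0$, that $K,K_x,K_{xx},K_y,K_{yy}$ are bounded, and that $K$ is bounded in $C^{2+1/4}_{loc}$ in each of $x$ and $y$. The derivatives are then jointly continuous by interpolation.
\end{proof}

\subsection{The master field satisfies the master equation}
The remaining argument follows \cite{CDLL}.

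\begin{proof}[Proof of Theorem \ref{thm:reduce}]
\step{1} Let $U$ be any function satisfying (1) and (2) of Definition \ref{def:sol}, and let $m$ be a flow with a continuous drift $V$. We claim that
\begin{equation}\label{eq:chain}
\frac d{dt}U(x,m(t))=\int\big(\nu K_{yy}-VK_y\big)(x,m(t),y)\,dm(t)(y),\qquad t\ge0 .
\end{equation}
For $t<t'$ put $m_\lambda=(1-\lambda)m(t)+\lambda m(t')$. The function $K(x,m_\lambda,\cdot)$ has two bounded derivatives and vanishes at $0$. By It\^o's formula,
\begin{align*}
U(x,m(t'))-U(x,m(t))&=\int_0^1\!\!\int K(x,m_\lambda,y)\,d(m(t')-m(t))\,d\lambda\\
&=\int_0^1\!\!\int_t^{t'}\!\!\int\big(\nu K_{yy}-V(s,y)K_y\big)(x,m_\lambda,y)\,dm(s)\,ds\,d\lambda .
\end{align*}
For bounded $t,t'$ the measures $m_\lambda$ stay in a compact set, so the integrand is bounded and continuous. Dividing by $t'-t$ and passing to the limit gives \eqref{eq:chain}.

\step{2} \emph{Existence.} Let $(u,m,z)$ be the equilibrium starting at $m_0$. Its shift by $t$ is the equilibrium starting at $m(t)$, so $u(t,x)=U(x,m(t))$. Apply \eqref{eq:chain} with $V=q$ at $t=0$, and substitute for $u_t$ from \eqref{eq:mfg}(i). Together with \eqref{eq:mfg}(iii) at $t=0$, this is \eqref{eq:master}.

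\step{3} \emph{Uniqueness.} Let $\hat U$ be a classical solution and let $m_0\in\M$. By Lemma \ref{lem:clear}, the functions
\[
\hat z(m)=Z(\hat U_x(\cdot,m),m),\qquad\hat V(y,m)=q^*(\hat z(m),\hat U_x(y,m))
\]
are continuous. Let $m_n$ be the flow from $m_0$ with the delayed drift $\hat V(y,m_n((t-1/n)_+))$, constructed on successive intervals of length $1/n$. By Lemma \ref{lem:T}(3)--(4), a subsequence converges to a flow $m$ with drift $\hat V(y,m(t))$.

By \eqref{eq:chain} and \eqref{eq:master}, $\hat u(t,x)=\hat U(x,m(t))$ solves \eqref{eq:mfg}(i) with $z(t)=\hat z(m(t))$. Thus $(\hat u,m,z)$ is an equilibrium starting at $m_0$. By Lemma \ref{lem:unique}, $\hat U(x,m_0)=U(x,m_0)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} D. G. Aronson and J. Serrin, \emph{Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal. 25 (1967), 81--122.
\bibitem{BLS} J. Berry, O. Ley and F. J. Silva, \emph{Approximation and perturbations of stable solutions to a stationary mean field game system}, arXiv:2402.16377.
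\bibitem{BC} A. Briani and P. Cardaliaguet, \emph{Stable solutions in potential mean field game systems}, arXiv:1612.01877.
\bibitem{CLT} F. Camilli, M. Lauri\`ere and Q. Tang, \emph{Learning equilibria in Cournot mean field games of controls}, arXiv:2405.01812.
\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The Master Equation and the Convergence Problem in Mean Field Games}, Ann. of Math. Stud. 201, Princeton, 2019.
\bibitem{CS15} P. Chan and R. Sircar, \emph{Bertrand and Cournot mean field games}, Appl. Math. Optim. 71 (2015), 533--569.
\bibitem{CS17} P. Chan and R. Sircar, \emph{Fracking, renewables, and mean field games}, SIAM Rev. 59 (2017), 588--615.
\bibitem{DGR} L. Di Persio, M. Garbelli and M. Ricciardi, \emph{The master equation in a bounded domain with absorption}, arXiv:2203.15583.
\bibitem{EPQ} N. El Karoui, S. Peng and M. C. Quenez, \emph{Backward stochastic differential equations in finance}, Math. Finance 7 (1997), 1--71.
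\bibitem{GPV} D. A. Gomes, S. Patrizi and V. Voskanyan, \emph{On the existence of classical solutions for stationary extended mean field games}, arXiv:1305.2696.
\bibitem{GB} P. J. Graber and A. Bensoussan, \emph{Existence and uniqueness of solutions for Bertrand and Cournot mean field games}, Appl. Math. Optim. 77 (2018), 47--71.
\bibitem{GIN} P. J. Graber, V. Ignazio and A. Neufeld, \emph{Nonlocal Bertrand and Cournot mean field games with general nonlinear demand schedule}, arXiv:2002.11055.
\bibitem{GMa} P. J. Graber and E. Matter, \emph{New uniqueness results for a mean field game of controls}, arXiv:2410.13950.
\bibitem{GMo} P. J. Graber and C. Mouzouni, \emph{On mean field games models for exhaustible commodities trade}, ESAIM Control Optim. Calc. Var. 26 (2020), article 11.
\bibitem{GR} P. J. Graber and K. Rosengartner, \emph{Mean field games of controls with boundary conditions \& invariance constraints}, arXiv:2508.21642.
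\bibitem{GS} P. J. Graber and R. Sircar, \emph{Master equation for Cournot mean field games of control with absorption}, J. Differential Equations 343 (2023), 816--909; arXiv:2111.07020.
\bibitem{HHS} C. Harris, S. Howison and R. Sircar, \emph{Games with exhaustible resources}, SIAM J. Appl. Math. 70 (2010), 2556--2581.
\bibitem{JM} J. Jackson and A. R. M\'esz\'aros, \emph{Unconditional well-posedness of the master equation for monotone mean field games of controls}, arXiv:2601.22845.
\bibitem{Kr} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.
\bibitem{LLMS} S. Liu, X. Liu, C. Mou and D. Sun, \emph{The global well-posedness for master equations of mean field games of controls}, arXiv:2601.11588.
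\end{thebibliography}

\appendix
\section{Proofs of results from Sections \ref{sec:fp} and \ref{sec:fb}}

\begin{proof}[Proof of Lemma \ref{lem:T}]
Consider the Duhamel equation
\[
\varphi(t)=S_{s-t}f-\int_t^sS_{t'-t}\big(V(t')\varphi_x(t')\big)\,dt' .
\]
By \eqref{eq:heat}, the $j$th term of its Neumann series has $x$-derivative bounded by $C^{j+1}(s-t)^{(j-1)/2}\|f\|_\infty$ divided by Euler's gamma function at $(j+1)/2$. So the series converges, and its sum solves $\varphi_t+\nu\varphi_{xx}-V\varphi_x=0$ with $\varphi|_{x=0}=0$. By It\^o's formula, $\varphi(t)=T^V_{t,s}f$. This proves (1) for $s-t\le1$. For $s-t>1$ write $T_{t,s}=T_{t,t+1}T_{t+1,s}$ and use $\|T_{t+1,s}f\|_\infty\le\|f\|_\infty$.

Applying It\^o's formula to $T^{V_1}_{\cdot,s}f$ along the process with drift $V_2$ gives (2).

Under the hypotheses of (3), each term of the series converges in $C^1_{loc}([0,\infty))$ by dominated convergence, and hence so does the sum. The assertion on flows follows because the $m_{0,n}$ are tight.

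For (4), if $f\in C^2_c(\D)$, the functions $t\mapsto\int f\,dm_n(t)$ are uniformly Lipschitz. For $t$ in a compact subset of $(0,\infty)$, Girsanov's theorem and the Cauchy-Schwarz inequality give $m_n(t)((0,x))\le C\sqrt x$. Together with $X_t\le X_0+\sigma B_t$, this shows that these measures are tight in $\D$. We conclude by the Arzel\`a-Ascoli theorem and a diagonal argument.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:W}]
The first bounds follow from Lemma \ref{lem:T}(1). By Lemma \ref{lem:T}(2),
\[
w(t)=\int_t^\infty e^{-r(s-t)}S_{s-t}\tilde F(s)\,ds,\qquad\tilde F:=F-Vw_x .
\]
So $w$ solves the equation, and uniqueness follows from It\^o's formula. By \eqref{eq:heat}, $[w_x(t)]_{1/2}\le CMe^{rt/2}$. Under the additional hypotheses, it follows that $[\tilde F(s)]_{1/2}\le C_\Lambda Me^{rs/2}$.

Split $\tilde F(s)$ into $\tilde F(s)-\tilde F(s,0)$ and the constant $\tilde F(s,0)$. The first part satisfies the required estimates by the second line of \eqref{eq:heat}. For the second part, $\nu\partial_{xx}S_t1=\partial_tS_t1\le0$, so
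\[
\int_0^\infty|\partial_{xx}S_t1(x)|\,dt=\frac1\nu\qquad\text{for every }x>0 .
\]
Moreover $\partial_{xx}S_t1$ and $\partial_x^3S_t1$ are bounded on $\{x\ge x_0\}$, uniformly in $t$. This proves the remaining estimates.
\end{proof}

\begin{proof}[Completion of the proof of Lemma \ref{lem:HJ}]
For $a\in\mathbb R$, $H(z,a)$ is nonnegative, convex and $\eta$-Lipschitz in $a$. It vanishes for $a\ge P(0)$ and is at most $\eta P(0)$ for $a\ge0$. Let $H_n(t,a)$ be a smooth average of $H(z(t'),a')$ over $[t,t+\frac1n]\times[a,a+\frac1n]$, multiplied by a cutoff equal to $1$ for $t\le n-2$ and to $0$ for $t\ge n-1$. Then $H_n$ has the same properties.

A contraction argument in Duhamel's formula and the Schauder estimates \cite[Chapter IV]{LSU} give a smooth solution $u_n$, with bounded derivatives, of
\[
\partial_tu_n+\nu\partial_{xx}u_n+H_n(t,\partial_xu_n)-ru_n=0,\qquad u_n|_{x=0}=u_n|_{t=n}=0 .
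\]
By comparison, $0\le u_n\le\min\{P(0)x,\ \eta P(0)/r\}$. Put $p_n=\partial_xu_n$ and $c_n=-\partial_{xx}u_n$. Then $c_n$ vanishes at $t=n$ and satisfies
\[
\partial_tc_n+\nu\partial_{xx}c_n+\partial_aH_n\,\partial_xc_n-(c_n\partial_{aa}H_n+r)c_n=0,\qquad\nu c_n(t,0)=H_n(t,p_n(t,0))\ge0 .
\]
The maximum principle gives first $c_n\ge0$, and then
\[
\nu c_n(t,x)\le\sup_{s\ge t}e^{-r(s-t)}H_n(s,p_n(s,0)).
\]
Since $u_n$ is concave in $x$ and satisfies the bounds above, $0\le p_n\le P(0)$. Hence $\nu c_n\le\eta P(0)$. The equation now bounds $\partial_tu_n$, and by interpolation $p_n$ is uniformly $1/2$-H\"older in $t$.

Along a subsequence, $u_n$ and $p_n$ converge locally uniformly on $[0,\infty)^2$. Also $H_n(t,\cdot)\to H(z(t),\cdot)$ at every Lebesgue point of $z$. So the limit is a solution satisfying (1). If $z$ is continuous, $H_n$ converges locally uniformly, and the last display gives the bound in (3).
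\end{proof}

\end{document}
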